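\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\Sph}{\mathbf S}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title[Total curvature and the Gauss map]
{Total curvature and the Gauss map\\in pinched Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ghomi's sharp lower bound for the total
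Gauss--Kronecker curvature of small convex hypersurfaces in
Cartan--Hadamard manifolds of pinched negative curvature. It uses only
the degree of a Gauss map, defined by radial parallel translation, and
two integrations by parts. In particular it needs neither the
Chern--Gauss--Bonnet theorem nor Newton transformations, and is the same
in even and odd dimensions. We also give a condensed form of Ghomi's
diameter-free argument in dimensions $4$ and $5$.
\end{abstract}


\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $M^n$ be a Cartan--Hadamard manifold, that is, a Riemannian manifold
which is complete, simply connected, and has sectional curvature
$K\leq0$. A smooth hypersurface $\Gamma\subset M$ is called convex when it
bounds a compact convex set $\Omega$ with interior points. Its total
curvature is $\G(\Gamma)\coloneqq\int_\Gamma GK$, where $GK$ is the
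product of the principal curvatures. In $\R^n$, $\G(\Gamma)$ equals the
volume $|\Sph^{n-1}|$ of the unit sphere, because the Gauss map has degree
one. The total curvature conjecture \cite{ws,bgs} asserts that
\begin{equation}\label{eq:G}
\G(\Gamma)\geq|\Sph^{n-1}|
\end{equation}
in every $M$. We show that the Euclidean argument, together with two
integrations by parts, proves the main theorem of Ghomi
\cite[Thm.~1.1]{ghomi}:

\begin{theorem}\label{thm:diameter}
For each $n\geq4$ there is a constant $\delta_n>0$ with the following
property. If the curvature of a Cartan--Hadamard manifold $M^n$ satisfies
$-b^2\leq K\leq-a^2<0$, then all smooth convex hypersurfaces
$\Gamma\subset M$ of diameter at most $\delta_na/b^2$ satisfy
\eqref{eq:G}.
\end{theorem}

We also recover the quantitative version of this result; see
Proposition~\ref{prop:main}. Theorem~\ref{thm:diameter} has a companion
in low dimensions \cite[Thm.~1.2]{ghomi}, where
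$\lambda_4\coloneqq1/\sqrt3$ and $\lambda_5\coloneqq(1+\sqrt{113})/14$:

\begin{theorem}\label{thm:pinched}
If $n\in\{4,5\}$, $b>0$, and the curvature of a Cartan--Hadamard manifold
$M^n$ satisfies $-b^2\leq K\leq-\lambda_nb^2$, then all smooth convex
hypersurfaces $\Gamma\subset M$ satisfy \eqref{eq:G}.
\end{theorem}

Inequality \eqref{eq:G} is classical for $n\leq3$. It is also known in
hyperbolic space \cite{borbely}, when $K$ is constant near $\Gamma$
\cite{gs1}, and when $M$ has large nullity \cite{nullity}. It implies the
Euclidean isoperimetric inequality in $M$ \cite{ghomi-spruck}, which has
lately been obtained by other means \cite{cgw,openai}. Very recently Ghomi
and Stavroulakis \cite{gs2} proved \eqref{eq:G} for $n=4$, for symmetric
and locally conformally flat spaces, and under pointwise
$\frac{n-2}{n+1}$-pinching. Their result contains
Theorem~\ref{thm:pinched}, at the cost of a much longer proof, in which
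Thom forms are integrated over subgradient graphs of nonsmooth envelopes.
Its hypotheses do not cover Theorem~\ref{thm:diameter} for $n\geq5$,
since $a/b$ may be arbitrarily small.

The proof of Theorem~\ref{thm:diameter} in \cite{ghomi} expands the
Chern--Gauss--Bonnet integrands, of $\Omega$ or of $\Gamma$ according to
the parity of $n$, and controls the remainders by estimating the
divergences of the Newton transformations. We retain from that work the
idea of isolating the term linear in the ambient curvature and absorbing
the rest by Minkowski formulas. But we carry out both steps with ordinary
$\R^n$-valued differential forms (Section~\ref{sec:prelim}). Parallel
translation to a point of $\Omega$ turns the normal of $\Gamma$ into a map
of degree one to $\Sph^{n-1}$, whose differential is close to the shape
operator (Section~\ref{sec:gauss}). The first order error in its Jacobian
is linear in the connection form, and Stokes' theorem converts it into a
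curvature term of the right sign. The Euclidean proof of the Minkowski
formulas, unchanged, absorbs all other errors (Section~\ref{sec:small}).
This Gauss map goes back to Willmore--Saleemi \cite{ws}; see also
\cite{weiner,lr}. The estimate for the connection form is the usual one in
a radial gauge \cite{uhlenbeck}, and the determinant notation is
classical \cite{hsiung,chern59}.

For Theorem~\ref{thm:pinched} we claim no new method. To make the account
complete, Section~\ref{sec:low} gives the argument of \cite{ghomi},
shortened so that each dimension requires the divergence of just one
vector field on $\Gamma$. That section plays no part in the proof of
Theorem~\ref{thm:diameter}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebraic Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $n\geq4$. We write $c_n$ for various positive constants which
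depend on $n$ alone, and $O(h)$ for a function or form of norm at most
$c_nh$. Let $\nu$ be the outward unit normal of $\Gamma$, and
$A\coloneqq\nabla\nu$ be the shape operator, with principal directions
$e_1,\dots,e_{n-1}$ and principal curvatures $\kappa_i\geq0$. Let
$\sigma_j$ be the elementary symmetric functions of the $\kappa_i$, with
$\sigma_0=1$, and set
$$
\M_j\coloneqq\int_\Gamma\sigma_j,\qquad
S\coloneqq\sigma_0+\dots+\sigma_{n-3},\qquad
L\coloneqq\sum_{i<j}K(e_i,e_j)\prod_{\ell\neq i,j}\kappa_\ell.
$$
Note that
\begin{equation}\label{eq:sign}
K\leq-a^2\quad\text{implies}\quad -L\geq a^2\sigma_{n-3}.
\end{equation}

Let $E_0,\dots,E_{n-1}$ be a smooth orthonormal frame on $M$. We orient $M$
by this frame, orient $\Gamma$ as the boundary of $\Omega$, and identify
$(n-1)$-forms on $\Gamma$ with functions by means of the volume form.
Tangent vectors of $M$ are identified with their rows of components. Thus
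$\nu$ becomes a map $\Gamma\to\Sph^{n-1}$, while $A$ and the identity $I$
of $T\Gamma$ become $\R^n$-valued $1$-forms. With the convention
$R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$, the skew-symmetric matrices
of forms
$$
\omega_{ij}\coloneqq\langle\nabla E_i,E_j\rangle,\qquad
R_{ij}\coloneqq\langle R(\cdot,\cdot)E_i,E_j\rangle
$$
satisfy
\begin{equation}\label{eq:structure}
A=d\nu+\nu\omega,\qquad R=d\omega-\omega\wedge\omega.
\end{equation}

The \emph{bracket} of $n$ forms with values in $\R^n$ is their determinant
$$
[\alpha,\beta,\dots,\gamma]\coloneqq
\sum\sgn(i,j,\dots,k)\,\alpha_i\wedge\beta_j\wedge\dots\wedge\gamma_k,
$$
summed over the permutations of $0,\dots,n-1$. A matrix-valued form may
also be an entry; it then takes two consecutive indices, as in
$[\omega,\beta,\dots]=\sum\sgn(i,j,k,\dots)\,\omega_{ij}\wedge\beta_k\wedge\cdots$.
Exponents denote repeated entries. Brackets are multilinear and obey the
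Leibniz rule for $d$. Inside a bracket, vector-valued $1$-forms commute
with each other, while a vector-valued function anticommutes with them and
commutes with matrix-valued forms.

\begin{lemma}\label{lem:bracket}
The following hold on $\Gamma$.
\begin{enumerate}
\item[(i)] $[V,A^j,I^{n-1-j}]=j!\,(n-1-j)!\,\langle V,\nu\rangle\sigma_j$
for every $V\colon\Gamma\to\R^n$.
\item[(ii)] $[\nu,R,A^{n-3}]=-2(n-3)!\,L$.
\item[(iii)] $[\omega,d\nu^{n-2}]=2[\nu,\nu\omega,d\nu^{n-2}]$.
\item[(iv)] A bracket of degree $n-1$ in which $A$ occurs at most $n-3$
times is bounded in absolute value by $c_nS$ times the product of the
norms of its other entries.
\end{enumerate}
\end{lemma}

\begin{proof}
Brackets do not change under a constant rotation of the frame. So we may
assume that, at a given point, $E_0=\nu$ and $E_i=e_i$ for $i\geq1$. Let
$\theta_i$ be the coframe of $\Gamma$ dual to $e_i$. Then $I_i=\theta_i$
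and $A_i=\kappa_i\theta_i$ for $i\geq1$, while the components of $I$, $A$,
and $d\nu$ with index $0$ vanish. This gives (i). In (ii) only the
$\theta_i\wedge\theta_j$ component of $R_{ij}$ contributes, and it equals
$-K(e_i,e_j)$; each pair $\{i,j\}$ occurs $2(n-3)!$ times. On the left side
of (iii) the index $0$ must occupy one of the two places of $\omega$, and
$\omega_{0j}=-\omega_{j0}=(\nu\omega)_j$. Finally, (iv) holds because the
principal curvatures in any term of a bracket have distinct indices and
are nonnegative.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Radial Gauss Map}\label{sec:gauss}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Now we specify the frame. Fix an interior point $p$ of $\Omega$, and
obtain $E_i$ by parallel translation of an orthonormal basis of $T_pM$
along the geodesics from $p$. This frame is smooth, since $\exp_p$ is a
diffeomorphism. Let
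$$
X\coloneqq\exp_p^{-1}\colon M\to T_pM=\R^n.
$$
Chords of $\Omega$ extend to chords of $\Gamma$, so $|X|\leq\diam(\Gamma)$
on $\Omega$.

\begin{lemma}\label{lem:degree}
$\int_\Gamma[\nu,d\nu^{n-1}]=(n-1)!\,|\Sph^{n-1}|$.
\end{lemma}

\begin{proof}
The integrand is $(n-1)!$ times the pullback by $\nu$ of the volume form
of $\Sph^{n-1}$. So we need to check that $\nu$ has degree one. The map
$X/|X|\colon\Gamma\to\Sph^{n-1}$ has degree one, since $X$ is an
orientation preserving diffeomorphism and $0$ is interior to $X(\Omega)$.
For $x\in\Gamma$, the geodesic $t\mapsto\exp_p(tX(x))$, $0\leq t\leq1$,
lies in $\Omega$, and its velocity at $x$ has components $X(x)$. Hence
$\langle X,\nu\rangle\geq0$, and $\nu$ is homotopic to $X/|X|$.
\end{proof}

\begin{lemma}\label{lem:frame}
Suppose that $\diam(\Gamma)=1$, and $-\eps\leq K\leq0$ on $\Omega$. Then,
on $\Gamma$, $R$ and $\omega$ are $O(\eps)$, and
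$$
d\nu=A+O(\eps),\qquad dX=I+O(\eps),\qquad d\omega=R+O(\eps^2).
$$
\end{lemma}

\begin{proof}
The curvature tensor is recovered from $K$ by polarization, so
$R=O(\eps)$ on $\Omega$. Let $Y$ be a unit vector at $x\in\Gamma$, and put
$v\coloneqq X(x)$, $w\coloneqq dX(Y)$. The variation
$F(t,s)\coloneqq\exp_p(t(v+sw))$ of the geodesic $\gamma\coloneqq F(\cdot,0)$,
$0\leq t\leq1$, yields a Jacobi field $J\coloneqq\partial_sF(\cdot,0)$ with
$J(0)=0$, $J'(0)=w$, and $J(1)=Y$. Since $K\leq0$, $|J|$ is convex, and so
$|J|\leq1$. Also $|\gamma'|\leq1$, and $\gamma$ lies in $\Omega$.

By construction of the frame, $\omega(\partial_tF)\equiv0$. So
\eqref{eq:structure} gives
$\frac{d}{dt}\omega(J)=d\omega(\gamma',J)=R(\gamma',J)$. Integrating this
equation, and applying Taylor's formula to the components of $J$, we find
$$
\omega(Y)=\int_0^1R(\gamma',J)\,dt=O(\eps),\qquad
Y-dX(Y)=\int_0^1(1-t)J''\,dt=O(\eps),
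$$
since $J''=-R(J,\gamma')\gamma'$. The estimates for $d\nu$ and $d\omega$
now follow from \eqref{eq:structure}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hypersurfaces of Small Diameter}\label{sec:small}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We deduce Theorem~\ref{thm:diameter} from the following estimate, which
together with \eqref{eq:sign} also yields \cite[Prop.~5.1]{ghomi}.

\begin{proposition}\label{prop:main}
There are constants $\eta_n$, $c_n>0$ such that, if $-b^2\leq K\leq0$ on
$\Omega$ and $b\diam(\Gamma)\leq\eta_n$, then
$$
\left|\G(\Gamma)-|\Sph^{n-1}|+\frac1{n-2}\int_\Gamma L\right|
\leq c_nb^4\diam(\Gamma)^2\M_{n-3}.
$$
\end{proposition}

The hypothesis and both sides of the conclusion are invariant under
rescaling of the metric. So in the next two lemmas we assume that
$\diam(\Gamma)=1$ and $\eps\coloneqq b^2\leq1$. Each lemma is one
application of Stokes' theorem, with errors estimated by
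Lemmas~\ref{lem:bracket}(iv) and~\ref{lem:frame}.

\begin{lemma}\label{lem:defect}
$\displaystyle
\G(\Gamma)-|\Sph^{n-1}|=-\frac1{n-2}\int_\Gamma L+O(\eps^2)\int_\Gamma S.$
\end{lemma}

\begin{proof}
Substitute $A=d\nu+\nu\omega$ in $(n-1)!\,GK=[\nu,A^{n-1}]$ and expand. A
term which contains $\nu\omega$ at least twice contains
$d\nu=A+O(\eps)$ at most $n-3$ times, and so is $O(\eps^2S)$. By
Lemma~\ref{lem:bracket}(iii), it follows that
\begin{equation}\label{eq:expansion}
(n-1)!\,GK=[\nu,d\nu^{n-1}]+\frac{n-1}2[\omega,d\nu^{n-2}]+O(\eps^2S).
\end{equation}
Since $d[\omega,\nu,d\nu^{n-3}]=[\nu,d\omega,d\nu^{n-3}]-[\omega,d\nu^{n-2}]$,
Stokes' theorem gives
$$
\int_\Gamma[\omega,d\nu^{n-2}]=\int_\Gamma[\nu,d\omega,d\nu^{n-3}].
$$
Furthermore, $d\omega=R+O(\eps^2)$, $R=O(\eps)$, and $d\nu=A+O(\eps)$. So,
by Lemma~\ref{lem:bracket}(ii),
$$
[\nu,d\omega,d\nu^{n-3}]=[\nu,R,A^{n-3}]+O(\eps^2S)
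=-2(n-3)!\,L+O(\eps^2S).
$$
Now integrate \eqref{eq:expansion}, apply Lemma~\ref{lem:degree}, and
divide by $(n-1)!$.
\end{proof}

\begin{lemma}\label{lem:minkowski}
If $\eps$ is sufficiently small in terms of $n$, then
$\int_\Gamma S\leq c_n\M_{n-3}$.
\end{lemma}

\begin{proof}
For $0\leq j\leq n-4$, Stokes' theorem applied to
$[\nu,X,d\nu^j,dX^{n-2-j}]$ gives
$$
\int_\Gamma[\nu,d\nu^j,dX^{n-1-j}]=\int_\Gamma[X,d\nu^{j+1},dX^{n-2-j}].
$$
Since $|X|\leq1$ and $j+1\leq n-3$, replacing $d\nu$ by $A$ and $dX$ by $I$
changes each integrand by $O(\eps S)$. Thus Lemma~\ref{lem:bracket}(i)
yields
$$
(n-1-j)\M_j\leq(j+1)\M_{j+1}+c_n\eps\int_\Gamma S.
$$
Iterating and summing over $j$, we obtain
$\int_\Gamma S\leq c_n\M_{n-3}+c_n\eps\int_\Gamma S$. The last term is
absorbed by the left side once $c_n\eps\leq1/2$.
\end{proof}

These two lemmas prove Proposition~\ref{prop:main}.

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
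We may assume that $0<a\leq b$. Then $b\diam(\Gamma)\leq\delta_n$ and
$b^4\diam(\Gamma)^2\leq\delta_n^2a^2$. So, if $\delta_n\leq\eta_n$,
Proposition~\ref{prop:main} and \eqref{eq:sign} give
$$
\G(\Gamma)-|\Sph^{n-1}|\geq
\left(\frac1{n-2}-c_n\delta_n^2\right)a^2\M_{n-3},
$$
which is nonnegative for small $\delta_n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dimensions Four and Five}\label{sec:low}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In these dimensions the remainder in Lemma~\ref{lem:defect} is known
exactly. Following \cite{ghomi}, we use this to prove the next estimates.
They imply Theorem~\ref{thm:pinched} after rescaling, since $\lambda_4$ and
$\lambda_5$ are the positive roots of the two numerators.

\begin{proposition}\label{prop:low}
Suppose that $-1\leq K\leq-\lambda<0$ on $M^n$. Then, for $n=4$ and $n=5$
respectively,
$$
\G(\Gamma)-|\Sph^3|\geq\frac{3\lambda^2-1}{6\lambda}\M_1,\qquad
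\G(\Gamma)-|\Sph^4|\geq\frac{7\lambda^2-\lambda-4}4|\Gamma|.
$$
\end{proposition}

Let $\mathcal R$ be an algebraic curvature operator on $\Lambda^2\R^4$,
signed so that its quadratic form gives $K$ on unit decomposable forms.
Set $\Pf(\mathcal R)\coloneqq\frac16\tr(\mathcal R{*}\mathcal R{*})$, where
$*$ is the Hodge star. The Chern--Gauss--Bonnet theorem \cite{chern45}, for
a compact oriented Riemannian $4$-manifold $N$ with curvature operator
$\mathcal R^N$ and possibly empty boundary, reads
\begin{equation}\label{eq:CGB}
2\pi^2\chi(N)=\frac32\int_N\Pf(\mathcal R^N)
+\int_{\partial N}\Big(GK+\frac L2\Big).
\end{equation}
The following bound is due to Ville \cite{ville}, and the proof is that of
\cite{ghomi}.

\begin{lemma}\label{lem:ville}
If $-1\leq K\leq0$, then $\Pf(\mathcal R)\leq1$.
\end{lemma}

\begin{proof}
Write $-\mathcal R$ in block form with respect to the $\pm1$ eigenspaces of
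$*$. Let $x_i$ and $y_j$, $1\leq i,j\leq3$, be the eigenvalues of the two
diagonal blocks, with unit eigenvectors $\xi_i$ and $\zeta_j$. The
off-diagonal blocks contribute nonpositively to $\Pf$, so
$6\Pf(\mathcal R)\leq Q\coloneqq\sum x_i^2+\sum y_j^2$. The first Bianchi
identity says that $\tr(\mathcal R*)=0$, that is,
$\sum x_i=\sum y_j\eqqcolon3m$. The two unit forms
$(\xi_i\pm\zeta_j)/\sqrt2$ are decomposable, and adding their sectional
curvatures shows that $0\leq x_i+y_j\leq2$. Averaging
$(x_i+y_j)^2\leq2(x_i+y_j)$ over $i$, $j$ gives $Q/3+2m^2\leq4m$. Hence
$\Pf(\mathcal R)\leq2m-m^2\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Put $a\coloneqq\sqrt\lambda$. Let $\rho$ be the distance from a point
outside $\Omega$, $Y$ be the gradient of $\rho|_\Gamma$, and
$t\coloneqq\langle\nabla\rho,\nu\rangle$, so that $|Y|^2=1-t^2$. The
Hessian comparison theorem gives
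$\nabla^2\rho\geq a(g-d\rho\otimes d\rho)$, where $g$ is the metric of $M$,
and the Hessian of $\rho|_\Gamma$ is $\nabla^2\rho|_{T\Gamma}-tA$. So for
any field $T$ of symmetric operators on $T\Gamma$ with $0\leq T\leq\tau I$,
\begin{equation}\label{eq:div}
\diver(TY)\geq a\big(\tr T-\tau(1-t^2)\big)-t\tr(TA)-|\diver T|.
\end{equation}
We will also use that $2+t^2\geq3t$, since $t\leq1$.

Let $n=4$. Taking $T=I$ gives $\diver Y\geq3at-\sigma_1$. Hence
$$
\M_1\geq3a\int_\Gamma t=3a\int_\Omega\Delta\rho\geq9\lambda|\Omega|.
$$
Now \eqref{eq:CGB} for the contractible manifold $N=\Omega$, together with
\eqref{eq:sign} and Lemma~\ref{lem:ville}, yields
$$
\G(\Gamma)-|\Sph^3|\geq\frac\lambda2\M_1-\frac32|\Omega|
\geq\frac{3\lambda^2-1}{6\lambda}\M_1.
$$

Let $n=5$, and $T\coloneqq\sigma_1I-A$. Then $0\leq T\leq\sigma_1I$,
$\tr T=3\sigma_1$, and $\tr(TA)=2\sigma_2$. For a unit vector $u$ tangent
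to $\Gamma$, the Codazzi equation gives
$$
|\langle\diver T,u\rangle|=|\Ric(\nu,u)|
\leq\sum_{i=1}^3|\langle R(\nu,u_i)u_i,u\rangle|\leq\frac32(1-\lambda),
$$
where $\nu,u,u_1,u_2,u_3$ are orthonormal. Indeed, each summand is an
off-diagonal entry of the symmetric operator $R(\cdot,u_i)u_i$ on
$u_i^\perp$, whose spectrum lies in $[-1,-\lambda]$. Applying
\eqref{eq:div} to $I$ and $T$, we get
$$
\diver Y\geq3a-t\sigma_1,\qquad
\diver(TY)\geq3at\sigma_1-2\sigma_2-\tfrac32(1-\lambda).
$$
So integrating $\diver(3aY+TY)$ gives $4\M_2\geq(21\lambda-3)|\Gamma|$.
By the Gauss equation, $\mathcal R^\Gamma=\mathcal R^\top+\Lambda^2A$, where
$\mathcal R^\top$ is the curvature of $M$ restricted to $T\Gamma$.
Computing the trace in the basis $e_i\wedge e_j$ shows that
$\Pf(\mathcal R^\Gamma)=GK+L/3+\Pf(\mathcal R^\top)$. Since $\Gamma$ is a
topological sphere, the integral of this function is
$8\pi^2/3=|\Sph^4|$, by \eqref{eq:CGB}. Thus \eqref{eq:sign} and
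Lemma~\ref{lem:ville} yield
\[
\G(\Gamma)-|\Sph^4|\geq\frac\lambda3\M_2-|\Gamma|
\geq\frac{7\lambda^2-\lambda-4}4|\Gamma|.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further Notes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{note}
The proof of Theorem~\ref{thm:diameter} uses the bound $K\geq-b^2$ only on
$\Omega$, and the bound $K\leq-a^2$ only on the planes spanned by two
principal directions of $\Gamma$.
\end{note}

\begin{note}
The integration by parts in Lemma~\ref{lem:defect} is the linearization, at
a flat connection, of the transgression in Chern's proof of the
Gauss--Bonnet theorem \cite{chern45}. The higher order terms of that
transgression are not needed, because at unit diameter the hypothesis of
Theorem~\ref{thm:diameter} says that $\eps^2\leq\delta_n^2a^2$. So every
quadratic error is already small compared with the linear term.
\end{note}

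\end{document}
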